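\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\TT}{\mathscr{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Projective Bundles as Ample Divisors]{Projective Bundles as Ample Divisors in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
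Let $X$ be a smooth projective variety containing a $\PP^d$-bundle as an ample divisor. What can $X$ be? Over the complex numbers the answer was conjectured by Sommese, and the proof was completed by Litt and Liu. Its last step, a characterization of projective space by ample subsheaves of the tangent bundle, is false in characteristic $2$.

We prove Sommese's classification over every algebraically closed field of positive characteristic. There is no hypothesis on the characteristic, on the dimension, or on liftability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ample divisor with a simple structure places strong constraints on a smooth variety containing it. This paper works out those constraints for projective bundles in characteristic $p>0$.

For example, suppose that an ample divisor $D$ in a smooth projective variety $X$ is a $\PP^d$-bundle over a smooth variety $Z$ of dimension $b\geq 1$. Our main theorem implies:
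\begin{itemize}
\item if $d\geq 2$, or if $Z$ is not a projective space, then $X$ is a $\PP^{d+1}$-bundle over $Z$, and $D$ is a hyperplane in each fiber (see Theorem \ref{main});
\item if $b>d+1$, then $d=1$ and $D\simeq\PP^1\times\PP^b$ (see Corollary \ref{bound}).
\end{itemize}

\subsection{The classical problem}
The following question goes back to Sommese \cite{So}.

\begin{question}\label{q}
Which smooth projective varieties contain a $\PP^d$-bundle $\pi:D\to Z$ as an ample divisor?
\end{question}

His conjectural answer over $\mathbb C$ is \cite[Conjecture 5.5.1]{BS}. The main issue is whether $\pi$ extends to $X$, and the difficult case is $d=1$. Litt \cite{Li2} showed that if $\pi$ does not extend, then $T_Z$ receives a non-zero map from an ample vector bundle. Liu \cite{Liu}, generalizing theorems of Wahl \cite{Wa} and Andreatta--Wi\'sniewski \cite{AW}, showed that such a map forces $Z\simeq\PP^b$. This finished the proof of the conjecture.

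That argument does not carry over to positive characteristic. Its proof depends on Miyaoka's uniruledness criterion and on the freeness of rational curves through a general point. Moreover, the statement of Liu's theorem fails: in characteristic $2$, the tangent bundle of a smooth odd-dimensional quadric contains $\OO(1)$ (see \cite{Wa} or \cite[Remark 6.3]{FS}).

\subsection{Statements}
We show that the answer to Question \ref{q} is nevertheless the same as over $\mathbb C$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a smooth projective $k$-variety, $D\subset X$ an ample divisor, and $\pi:D\to Z$ a $\PP^d$-bundle, $d\geq1$, over a smooth projective variety of dimension $b\geq 1$. Then one of the following holds.
\begin{enumerate}
\item $X\simeq\PP^3$ and $D$ is a smooth quadric.
\item $X$ is a smooth quadric threefold and $D$ is a hyperplane section.
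\item $D\simeq\PP^1\times\PP^b$ and $\pi$ is the second projection, while $X\simeq\PP(\mathscr E)$ for an ample vector bundle $\mathscr E$ on $\PP^1$, with $\OO_X(D)\simeq\OO(1)$.
\item $X\simeq\PP(\mathscr E)$ for an ample vector bundle $\mathscr E$ on $Z$, with $\OO_X(D)\simeq\OO(1)$, and $\pi$ is the restriction of the projection.
\end{enumerate}
\end{thm}

Case (3) occurs for every $b$: take $\mathscr E=\OO(1)^{\oplus2}\oplus\OO(2)^{\oplus b}$, which is an extension of $\OO(2)^{\oplus b+1}$ by $\OO$. Most of the paper is devoted to the following extension theorem.

\begin{thm}\label{ext}
In the situation of Theorem \ref{main}, suppose that $d=1$ and $b\geq2$. If $\pi$ does not extend to a morphism $X\to Z$, then $Z\simeq\PP^b$ and $D\simeq Z\times\PP^1$ over $Z$.
\end{thm}

\subsection{Strategy of proof}
The map to $T_Z$ mentioned above is only the first obstruction to extending $\pi$. We prove Theorem \ref{ext} using an algebraic object which records the failure to extend to all orders. There are three steps.

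\subsubsection{Correspondences}
Move a fiber of $\pi$ off $D$. It then meets $D$ in finitely many points, whose images in $Z$ need not agree. In Section \ref{corr} we turn this into a non-trivial correspondence on $Z$, along which curves in $Z$ can be deformed with many points held fixed.

\subsubsection{Lines}
In Section \ref{lines} we apply bend-and-break to these deformations. We find that $Z$ is chain connected by rational curves of the smallest possible degree, and hence that $D$ becomes a product on a finite cover of $Z$.

\subsubsection{Flows}
On a further Frobenius cover, the obstructions to linearizing the correspondence vanish, and it is described by polynomials of bounded degree. In Section \ref{flows} we use the degree bound to produce a very free rational curve on $Z$. It follows that neither cover was needed. The polynomials then define an automorphism of the affine cone over $Z$ which moves the vertex, so the cone is smooth.

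\subsection{Remarks}
\subsubsection{Past work}
Over $\mathbb C$, the case $d\geq2$ of Theorem \ref{main} is due to Sommese \cite{So}, and the case of threefolds to B\u adescu \cite{Ba1, Ba2}. Further cases, among them the results of Fania--Sato--Sommese \cite{FSS}, are surveyed in \cite{BI}. The general case is \cite{Li2, Liu}.

B\u adescu's papers also contain results in positive characteristic. We claim no novelty for threefolds, or for the fact that $\pi$ extends when $d\geq 2$, and include proofs for completeness. We know of no earlier version of Theorem \ref{ext} in positive characteristic. For toric varieties, Fujino and Sato \cite{FS} have recently proved the Andreatta--Wi\'sniewski theorem in every characteristic.

Extending a map by way of the formal completion is Grothendieck's method \cite{SGA2}; for morphisms it is developed by Litt \cite{Li1}, who also uses Frobenius to kill the obstruction groups on infinitesimal neighborhoods. Lemma \ref{common} is an analogue of the results of Araujo--Druel \cite{AD} and Liu \cite{Liu} on common points of leaves of foliations, which are proved by weak positivity. Showing that a cone is smooth by moving its vertex is the idea behind Wahl's theorem \cite{Wa}.

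\subsubsection{Conventions}
We keep the notation of Theorem \ref{main} throughout. Varieties are integral and points are closed. A $\PP^d$-bundle is a smooth projective morphism whose fibers are isomorphic to $\PP^d$. We write $\widehat X$ for the completion of $X$ along $D$, set $N=\OO_D(D)$, and define $a\geq1$ by $N|_{\pi^{-1}(z)}\simeq\OO(a)$. Numerical equivalence is denoted by $\equiv$. We often use the Enriques--Severi--Zariski lemma: if $L$ is ample on a normal projective variety of dimension at least $2$, then $H^1(L^{-j})=0$ for $j\gg0$.

\section{Extending the projection}

This section treats the case in which $\pi$ extends to $X$, after some preliminaries.

\subsection{Formal extension}
The following is standard; compare \cite{So, Li1}.

\begin{lem}\label{formal}
Let $Y$ be a smooth projective variety and $g:D\to Y$ a morphism.
\begin{enumerate}
\item The successive obstructions to extending $g$ to $\widehat X$ lie in the groups $H^1(D,g^*T_Y\otimes N^{-j})$, $j\geq1$. For morphisms over a base $S$, with $Y$ smooth over $S$, the same holds with $T_{Y/S}$.
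\item Any morphism $\widehat X\to Y$ extends to a Zariski-open neighborhood of $D$. Such a neighborhood has finite complement.
\item If $\dim Y\leq\dim X-2$, any morphism $\widehat X\to Y$ extends to $X$.
\end{enumerate}
In particular, $\pi$ extends to $X$ if $d\geq2$.
\end{lem}

\begin{proof}
Part (1) is the usual deformation theory of maps to a smooth target. For (2), embed $Y$ in a projective space. As $\dim X\geq3$, vector bundles on $\widehat X$ and their sections extend to a neighborhood of $D$ \cite[Expos\'e XII]{SGA2}. Since $X$ is smooth, the pullbacks of $\OO(1)$ and of the coordinates extend to $X$. They generate near $D$ and satisfy the equations of $Y$.

For (3), take $\dim Y+1$ general linear combinations of these sections. They have no common zero on $D$, so their common zero locus is finite. Its components have codimension less than $\dim X$, so it is empty. Finally, if $d\geq2$ then $\pi_*N^{-j}=R^1\pi_*N^{-j}=0$, so the groups in (1) vanish for $g=\pi$.
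\end{proof}

\subsection{Positivity for $\PP^1$-bundles}
In this subsection $d=1$. Set $\omega=\omega_{D/Z}$, and define a $\mathbb Q$-divisor class $\lambda$ on $Z$ by
$$\pi^*\lambda\equiv N+\tfrac a2\,\omega .$$
If a line bundle $M$ on $D$ has degree $m\geq0$ on the fibers, then filtering by order of vanishing shows that
\begin{equation}\label{filt}
\pi^*\pi_*M\text{ is a successive extension of the }M\otimes\omega^i,\quad 0\leq i\leq m.
\end{equation}

\begin{lem}\label{pos}
The class $\lambda$ is ample. There is an $\epsilon\in(0,1)$ with the following property. For every non-constant map $C\to Z$ from a smooth projective curve, there are a finite cover $C'\to C$ and a lift $C'\to D$, along which each of
$$\omega^{-1},\qquad N\otimes\omega^i\quad(0\leq i\leq a)$$
has degree at least $\epsilon\,\lambda\cdot C'$.
\end{lem}

\begin{proof}
We compute on the ruled surface $S=D\times_ZC$, where $\omega^2=0$. Put $\mu=\lambda\cdot C$, so that $N^2=2a\mu$. Choose an ample $\mathbb Q$-divisor $A$ on $Z$ with $N-\pi^*A$ ample. Then $2a\mu\geq N\cdot\pi^*A=a\,A\cdot C$. Thus $\lambda-A/2$ is nef, and $\lambda$ is ample.

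Choose a rational $\delta\in(0,1)$ with $\Theta=N-\delta\pi^*\lambda$ ample on $D$. On $S$ we have
\begin{gather*}
\pi^*\lambda\cdot\Theta=a\mu,\qquad -\omega\cdot\Theta=2(1-\delta)\mu,\\
N\cdot\Theta=(2-\delta)a\mu,\qquad (N+a\omega)\cdot\Theta=\delta a\mu .
\end{gather*}
Let $C'$ be the normalization of an irreducible curve in a multiple of $\Theta|_S$, and take $\epsilon=\min(\delta,2(1-\delta)/a)$.
\end{proof}

\begin{cor}\label{direct}
Let $j,l\geq1$. On $C'$, the bundle $\pi_*(N^j\otimes\omega^l)$ is zero or a successive extension of line bundles of positive degree.
\end{cor}

\begin{proof}
By \eqref{filt}, the graded pieces are $N^j\otimes\omega^i$ with $l\leq i\leq ja-l$, and $0\leq i/j\leq a$.
\end{proof}

Now let $f:\PP^1\to Z$ be non-constant. Then $f^*D$ is a Hirzebruch surface $\mathbb F_e$, with sections $\sigma_\pm$ of self-intersection $\pm e$. Setting $n=N\cdot\sigma_-\geq1$, we have
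\begin{equation}\label{rat}
\deg f^*\lambda=n+\tfrac{ae}2,\qquad -\omega\cdot\sigma_+=e,\qquad (N+i\omega)\cdot\sigma_+=n+(a-i)e .
\end{equation}
In particular, every rational curve in $Z$ has $\lambda$-degree at least $1$.

\begin{defn}
A \emph{line} is a rational curve $B\subset Z$, possibly singular, with $\lambda\cdot B=1$. Equivalently, its normalization has $n=1$ and $e=0$.
\end{defn}

\subsection{The structure of an extension}
We return to arbitrary $d$.

\begin{prop}\label{scroll}
If $\pi$ extends to $\bar\pi:X\to Z$, then case (4) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Each fiber $F$ of $\bar\pi$ contains $F\cap D\simeq\PP^d$ as an ample Cartier divisor. Hence $F$ is irreducible of dimension $d+1$ and smooth along $D$, and $\bar\pi$ is flat with Gorenstein fibers. The non-smooth locus of $\bar\pi$ is closed and misses $D$, so it is finite. Thus every fiber is a normal variety and the general fiber is smooth.

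By the Hodge index theorem, $N^1(X)\to N^1(D)$ is injective. So $N^1(X)_{\mathbb Q}$ is spanned by $D$ and by classes from $Z$, and $-K_F\equiv(1+\frac{d+1}a)D|_F$.

We claim that $H^1(F,\OO_F)=0$ for every $F$. If $d\geq2$, the maps $H^1(F,\OO_F((j-1)D))\to H^1(F,\OO_F(jD))$ are all surjective, and we apply the Enriques--Severi--Zariski lemma. If $d=1$, the general fiber is a del Pezzo surface, so every fiber has $\chi(\OO_F)=1$. Also $H^2(F,\OO_F)=0$, as $K_F\cdot D<0$. This proves the claim. It follows that $\OO_F(D)$ is globally generated, and that $\mathscr E=\bar\pi_*\OO_X(D)$ is a vector bundle, an extension of $\pi_*N$ by $\OO_Z$.

If $a=1$, then $|\OO_F(D)|$ defines a finite birational map $F\to\PP^{d+1}$, which is an isomorphism. So $X\simeq\PP(\mathscr E)$, as desired. It remains to rule out $a\geq2$.

Suppose that $(d,a)=(1,2)$. Then $|\OO_F(D)|$ maps $F$ finitely and birationally onto an integral quadric surface. Such a quadric is normal, so $X$ is a divisor in $\PP(\mathscr E)$, of class $\OO(2)\otimes M$ for some $M\in\operatorname{Pic}Z$. Adjunction gives $\det\mathscr E+M\equiv\lambda$, and \eqref{filt} gives $\det\mathscr E\equiv3\lambda$. The discriminant is therefore a section of a line bundle of class $2\det\mathscr E+4M\equiv-2\lambda$, so it vanishes identically. In four variables the discriminant detects smoothness in every characteristic. This contradicts the smoothness of the general fiber.

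In the remaining cases with $a\geq2$, we have $\pi_*(T_{D/Z}\otimes N^{-j})=0$ for $j\geq1$. We claim that $\mathscr R_j=R^1\pi_*(T_{D/Z}\otimes N^{-j})$ has no non-zero sections. If $d=1$, it is dual to $\pi_*(N^j\otimes\omega^2)$, and Corollary \ref{direct} applies. If $d\geq2$, it vanishes unless $d=2$ and $ja=3$. In that case write $N^j=\omega_{D/Z}^{-1}\otimes\pi^*M$ and restrict to a smooth projective curve mapping finitely to $Z$. There $\mathscr R_j\simeq R^1\pi_*\Omega^1_{D/Z}\otimes M^{-1}\simeq M^{-1}$, and $27\deg M=(jN)^3>0$. The claim follows.

By Lemma \ref{formal}, the identity of $D$ now extends to a $Z$-morphism $r:U\to D$, with $X\setminus U$ finite. The extension of $r^*N$ to $X$ restricts to $N$ on $D$, so it is numerically equivalent to $D$. On a smooth fiber $F$, the bundle $r^*\OO_{\PP^d}(1)$ extends to a line bundle $H$ with $aH\equiv D|_F$. Then $H^{d+1}=\frac1aH^d\cdot D=\frac1a$ is not an integer, a contradiction.
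\end{proof}

\section{Correspondences}\label{corr}

In Sections \ref{corr}--\ref{flows} we prove Theorem \ref{ext}. So we assume that $d=1$, that $b\geq2$, and that $\pi$ does not extend to $X$. By Lemma \ref{formal}, it does not extend to $\widehat X$. Neither the hypothesis nor the conclusion changes if we enlarge the algebraically closed field $k$, so we assume that $k$ is uncountable. We write $D^c$ for the $c$-fold fiber power of $D$ over $Z$.

\subsection{The construction}

\begin{prop}\label{P}
There are a smooth quasi-projective variety $P$, a closed subvariety $W\simeq D^c$, and distinct smooth morphisms $r_1,r_2:P\to Z$ with irreducible fibers, both restricting to the projection on $W$, of one of the following two types.
\begin{enumerate}
\item[(I)] We have $c=a\geq2$, and $N_{W/P}$ is the line bundle whose fiber at $(x_1,\dots,x_a)$, over $z$, is $H^0(\pi^{-1}(z),N(-\sum x_i))$. The maps $r_1,r_2$ agree on $E_1=W$, and on a smooth divisor $E_2$ meeting $W$ transversally in $\{x_1=x_2\}$.
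\item[(II)] We have $c=1$ and $N_{W/P}=\pi^*\pi_*N\times_N\pi^*\pi_*N$. The maps $r_1,r_2$ agree on a smooth divisor $E_1\supset W$, and $N_{W/P}\to N_{E_1/P}|_W$ is the natural map onto $N$.
\end{enumerate}
\end{prop}

\begin{proof}
The normal bundle in $X$ of a fiber of $\pi$ is an extension of $\OO(a)$ by $\OO^{\oplus b}$, so it is globally generated with vanishing $H^1$. Hence $Z$ has a smooth connected open neighborhood $\MM$ in the Hilbert scheme of $X$, over which the universal curve $q:\UU\to\MM$ is a $\PP^1$-bundle and $\ev:\UU\to X$ is smooth.

The equation of $D$ gives a section $s$ of $\mathscr V=q_*\ev^*\OO(D)$, whose zero scheme parametrizes the curves contained in $D$. The fibers of $\pi$ have trivial normal bundle in $D$. So after shrinking $\MM$ this zero scheme is $Z$. It has codimension $a+1=\operatorname{rk}\mathscr V$. Thus $s$ is transversal and $N_{Z/\MM}=\pi_*N$.

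Let $\widetilde\MM$ be the subscheme of the $a$-fold fiber power of $\UU$ over $\MM$ on which $s$ vanishes along the divisor $x_1+\dots+x_a$. It is the locus where $s$ lies in a certain line subbundle of $\mathscr V$. By transversality, $\widetilde\MM$ is smooth near the preimage $D^a$ of $Z$, and $D^a$ is a divisor with the normal bundle described in (I). The map $\widetilde\MM\to\MM$ is proper and surjective, so after shrinking $\MM$ we may assume that $\widetilde\MM$ is smooth and irreducible. The map is generically Galois with group $S_a$, since the $x_i$ are generically distinct.

We have morphisms $\rho_i=\pi(\ev(x_i)):\widetilde\MM\to Z$. If $a\geq2$ and $\rho_1\neq\rho_2$, take $P=\widetilde\MM$, $r_i=\rho_i$ and $E_2=\{x_1=x_2\}$. This is type (I).

Otherwise all the $\rho_i$ are equal, and they descend to a rational map $\rho:\MM\dashrightarrow Z$. The fiber of $\widetilde\MM$ over $z\in Z$ is sent to $z$. So functions regular near $z$ pull back under $\rho$ to rational functions which are integral over $\OO_{\MM,z}$, and hence regular. After shrinking $\MM$, then, $\rho$ is a retraction onto $Z$. By construction $\rho\circ q=\pi\circ\ev$ on $\ev^{-1}(D)$.

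Let $P$ be the component of $\UU\times_X\UU$ containing the diagonal copy $W$ of $q^{-1}(Z)=D$. Set $r_i=\rho\circ q\circ\pr_i$, and let $E_1$ be the preimage of $D\subset X$. This has all the properties in (II). Suppose that $r_1=r_2$. As $\ev$ is smooth, its section $D\to\UU$ extends locally to every infinitesimal neighborhood of $D$. Any two such extensions have the same composite with $\rho\circ q$. These composites glue to an extension of $\pi$ to $\widehat X$, contrary to our assumption. So $r_1\neq r_2$.

In both cases the $r_i$ are smooth along $W$, because $W\to Z$ is smooth. On the smooth locus of $r_i$, the union of the components of the fibers which meet $W$ is open \cite[15.6.5]{EGA}. We finish by shrinking $P$ around $W$.
\end{proof}

Write $P_z=r_1^{-1}(z)$ and $\TT=\ker(dr_1)$. Along $W$ there is an exact sequence
\begin{equation}\label{tangent}
0\to T_{W/Z}\to\TT|_W\to N_{W/P}\to0 .
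\end{equation}
We embed $D$ diagonally in $W$. By \eqref{filt}, $\TT|_D$ is a successive extension of line bundles from the list in Lemma \ref{pos}.

\subsection{Invariant subvarieties}
Call a closed subset $Y\subset Z$ \emph{invariant} if $r_2(r_1^{-1}Y)\subset Y$. Let $\Fix$ be the set of invariant points. Its complement is the image under $r_1$ of $\{r_1\neq r_2\}$, so $\Fix$ is a proper closed subset of $Z$.

Let $P^{\circ m}=P\times_Z\dots\times_ZP$ be the $m$-fold composite of the correspondence $P$. The closures of the sets $r_2((P^{\circ m})_z)$ are irreducible and increase with $m$. Once two consecutive ones agree, they are invariant. So for $m\geq b$ they equal the smallest invariant closed set containing $z$, which we denote by $O(z)$.

If $Y$ is irreducible and invariant, then $r_1^{-1}Y$ and $r_2^{-1}Y$ are integral of the same dimension. Hence
\begin{equation}\label{inv}
r_1^{-1}Y=r_2^{-1}Y\quad\text{as schemes.}
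\end{equation}
As both maps are smooth, the singular locus of $Y$ is again invariant.

\subsection{Deforming curves}
Let $f:C\to Z$ be a map from a smooth projective curve. A \emph{lift} of $f$ is a map $g:C\to P$ with $r_1g=f$. The deformations of a lift $g$ are governed by the cohomology of $g^*\TT$. If $g$ factors through $W$, its deformations $g_t$ give deformations $f_t=r_2g_t$ of $f$.

\begin{lem}\label{defgeneral}
Suppose that $f$ is non-constant and $f(C)\not\subset\Fix$. Let $C'$ be as in Lemma \ref{pos}, and let $C_\nu\to C'$ be the Frobenius cover of degree $p^\nu$. Let $\Gamma\subset C_\nu$ be a set of at most $p^\nu\epsilon\,\lambda\cdot C'-2g(C')$ points. Then $C_\nu\to Z$ has a non-trivial deformation of the form $f_t=r_2g_t$ which is constant on $\Gamma$.
\end{lem}

\begin{proof}
Let $g:C_\nu\to D\subset P$ be the given lift. The bundle $g^*\TT(-\Gamma)$ is a successive extension of line bundles of degree at least $2g(C_\nu)$. So it is globally generated and has no $H^1$. The space of lifts agreeing with $g$ on $\Gamma$ is therefore smooth at $g$, and evaluation at any $c\notin\Gamma$ maps it dominantly to $P_{f(c)}$. For general $c$, the map $r_2$ is non-constant on $P_{f(c)}$.
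\end{proof}

\begin{lem}\label{defrational}
Let $f:\PP^1\to Z$ be the normalization of a rational curve $B$. Let $\Gamma\subset\PP^1$ consist of one point, or of at most two points if $B$ is not a line. Then there is a family of lifts $g_t$ of $f$, with smooth irreducible base, such that the maps $f_t=r_2g_t$ include $f$ and agree with $f$ on $\Gamma$, and the points $g_t(c)$ are dense in $P_{f(c)}$ for each $c\notin\Gamma$.
\end{lem}

\begin{proof}
Let $g:\PP^1\to D\subset P$ be the lift given by $\sigma_+$. By Proposition \ref{P} and \eqref{rat}, there is a surjection
$$g^*\TT\to\bigoplus_i g^*\OO_P(E_i)$$
whose kernel is a successive extension of line bundles of non-negative degree. The target is $\OO(n)\oplus\OO(e)$ in type (I) and $\OO(n+ae)$ in type (II). Its degree is at least $1$, and at least $2$ if $B$ is not a line. So we may partition $\Gamma$ into sets $\Gamma_i$ with $|\Gamma_i|\leq\deg g^*\OO_P(E_i)$.

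Consider the lifts sending each $\Gamma_i$ into $E_i$. Their deformations at $g$ are governed by the preimage in $g^*\TT$ of $\bigoplus_i g^*\OO_P(E_i)(-\Gamma_i)$. This bundle is globally generated with vanishing $H^1$, and equals $g^*\TT$ away from $\Gamma$. As $r_1=r_2$ on each $E_i$, a neighborhood of $g$ in this space of lifts is the required family.
\end{proof}

\section{Lines}\label{lines}

The aim of this section is to trivialize $D$ on a finite cover of $Z$. We use two forms of bend-and-break, due to Mori \cite{Mo} and Miyaoka--Mori \cite{MM}; see \cite[Propositions 3.5 and 3.2]{De}. Let $Y$ be a projective variety and $H$ an ample $\mathbb Q$-divisor on $Y$.
\begin{enumerate}
\item[(B1)] Suppose that a non-constant map $f:C\to Y$ from a smooth projective curve deforms non-trivially while fixed on a finite set $\Gamma\neq\emptyset$. Then some rational curve $B$ meeting $f(\Gamma)$ has $H\cdot B\leq 2\deg(f^*H)/|\Gamma|$.
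\item[(B2)] Suppose that a rational curve deforms, with varying image, keeping two distinct points fixed. Then it is numerically equivalent to a reducible or non-reduced cycle of rational curves through both points.
\end{enumerate}

We will also use the following observation. Suppose that all the $f_t$ in Lemma \ref{defrational} have image $B$. Then $B$ is invariant, by density. Lifting to the normalization gives $f_t=f\circ\alpha_t$ for an irreducible family of automorphisms $\alpha_t$ of $\PP^1$ containing the identity. These fix every $c$ for which $f_t(c)$ is constant. They are not all the identity unless $B\subset\Fix$.

\subsection{Common points}
Let $T$ be a smooth projective curve of positive genus, and let $\iota:T\to Z$ be non-constant. Let $Y\subset T\times Z$ be the closure of the image of $T\times_ZP^{\circ b}$. As for $O(z)$, the set $Y$ is irreducible, and $(t,z)\in Y$ implies $\{t\}\times r_2(P_z)\subset Y$. For general $t$, the fiber $Y_t$ is $O(\iota(t))$.

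\begin{lem}\label{common}
Either the fibers $Y_t\subset Z$ have a common point, or they all meet $\Fix$.
\end{lem}

\begin{proof}
Suppose that neither holds. Then $Y\to Z$ is finite, so $\lambda$ is ample on $Y$. Moreover, no curve in $Y$ dominating $T$ maps into $\Fix$. Let $F$ be the class of a fiber of $Y\to T$, and suppose that $H=\lambda-\tau F$ is ample, with $\tau>0$ rational. Every rational curve in $Y$ lies in a fiber, so it has $H$-degree at least $1$.

Let $C\subset Y$ be a curve dominating $T$, and apply Lemma \ref{defgeneral} to its normalization. Keeping the map to $T$ fixed, we obtain non-trivial deformations of $C_\nu\to Y$. Thus (B1) gives
$$\lfloor p^\nu\epsilon\,\lambda\cdot C'\rfloor-2g(C')\leq 2p^\nu H\cdot C'.$$
Letting $\nu\to\infty$, we get $H\cdot C\geq\frac\epsilon2\lambda\cdot C$. This also holds for curves in fibers. So $\lambda-\frac{\tau}{1-\epsilon/2}F$ is nef. Taking $\tau$ close to the supremum of the values for which $H$ is ample, which is positive and finite, gives a contradiction.
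\end{proof}

\subsection{Chains of lines}
A line cannot degenerate to a reducible or non-reduced cycle. So the lines form a projective family, and their union is closed.

\begin{lem}\label{cover}
The variety $Z$ is covered by lines.
\end{lem}

\begin{proof}
Suppose not. Then a general $z\in Z$ lies neither in $\Fix$ nor on a line. By Lemma \ref{defgeneral} and (B1), there is a rational curve through $z$. Let $B$ be one of minimal degree, with normalization $f$. Apply Lemma \ref{defrational} with $\Gamma=\{c_1,c_2\}$, where $f(c_1)=z$ and $f(c_2)\notin\Fix\cup\{z\}$. By (B2), all the $f_t$ have image $B$, so $B$ is invariant.

If $B$ met $\Fix$, the automorphisms $\alpha_t$ would fix three points and so be trivial, which is impossible. Hence $B\cap\Fix=\emptyset$, and $O(z')=B$ for every $z'\in B$. In particular, two curves obtained in this way are equal or disjoint.

As $b\geq2$, we may choose $\iota:T\to Z$ whose image passes through $z$ and differs from $B$. The general $Y_t$ then misses $\Fix$, and two general $Y_t$ are disjoint. This contradicts Lemma \ref{common}.
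\end{proof}

\begin{lem}\label{isolated}
Let $B\not\subset\Fix$ be a line containing a point $v\in\Fix$. Then $B$ is invariant, and $v$ is an isolated point of $\Fix$.
\end{lem}

\begin{proof}
Let $f$ be the normalization of $B$, with $f(\infty)=v$ and $f(0)\neq v$. Apply Lemma \ref{defrational} with $\Gamma=\{0\}$. As $v\in\Fix$, we also have $f_t(\infty)=v$. By (B2), all the $f_t$ have image $B$. So $B$ is invariant. The $\alpha_t$ fix $0$ and $\infty$, and their multiplier $\mu_t$ at $\infty$ takes infinitely many values.

For $z\in\Fix$ and $y\in P_z$, the map $dr_2$ kills $\ker(dr_1)$ at $y$. So $dr_2=M(y)\circ dr_1$ for an endomorphism $M(y)$ of $T_zZ$. Choose local coordinates $x_i$ at $v$. Near $y=g_t(\infty)$ we can write $r_2^*x_i=\sum_jm_{ij}\,r_1^*x_j$, and $(m_{ij}(y))$ is the matrix of $M(y)$. Pulling back by $g_t$ gives
$$x_i\circ f\circ\alpha_t=\sum_j(m_{ij}\circ g_t)\,(x_j\circ f).$$
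Let $l\geq1$ be the least order of vanishing of the $x_i\circ f$ at $\infty$. Comparing terms of order $l$ shows that $\mu_t^l$ is an eigenvalue of $M(y)$. So the characteristic polynomial of $M$ is not constant on $P_v$.

Suppose that $v$ lies on a curve in $\Fix$, and let $C'$ be a cover of this curve as in Lemma \ref{pos}. The coefficients of the characteristic polynomial of $M$ are regular functions on the smooth variety $C'\times_ZP$. This variety contains a copy of $C'$ whose normal bundle is a successive extension of line bundles of positive degree. The positive symmetric powers of its conormal bundle have no sections, so every regular function is constant. This is a contradiction.
\end{proof}

Lines fall into finitely many numerical classes. Fix a class $R$ whose lines cover $Z$.

\begin{prop}\label{chain}
Any two points of $Z$ are joined by a chain of at most $8b$ lines of class $R$.
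\end{prop}

\begin{proof}
Let $J_m\subset Z\times Z$ be the closed set of pairs joined by a chain of at most $m$ such lines, and let $J_m(z)$ be its fiber over $z$. Applying Lemma \ref{defrational} to a line of class $R$ through $z$ shows that $r_2(P_z)\subset J_2(z)$. So in Lemma \ref{common} we have $Y_t\subset J_{2b}(\iota(t))$ for all $t$.

Suppose that $\iota(T)\not\subset\Fix$. We claim that $\iota(T)\subset J_{2b}(v)$ for some $v$. This is clear if the $Y_t$ have a common point. Otherwise each $\iota(t)\notin\Fix$ is joined to $\Fix$ by a chain of length at most $2b$. The first line of the chain which meets $\Fix$ is not contained in $\Fix$. By Lemma \ref{isolated}, it passes through one of the finitely many isolated points of $\Fix$. As $T$ is irreducible, the claim follows.

Any point of $Z$ lies on an irreducible curve through a given point outside $\Fix$. That curve is dominated by a curve of positive genus, so the proposition follows.
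\end{proof}

\begin{cor}\label{finitecover}
The following hold.
\begin{enumerate}
\item $Z$ has Picard number one.
\item There are a normal projective variety $Z'$ and a finite surjection $h:Z'\to Z$ such that $h^*D\simeq Z'\times\PP^1$ and $h^*N\simeq L\boxtimes\OO(a)$, where $L\equiv h^*\lambda$ and
\begin{equation}\label{van}
H^0(Z',L^{-j})=H^1(Z',L^{-j})=0\quad\text{for all }j\geq1 .
\end{equation}
\item $\lambda^{\dim Y}\cdot Y\geq\frac12$ for every subvariety $Y\subset Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Over the normalization of a line of class $R$, the bundle $D$ is $\PP^1\times\PP^1$. The horizontal rulings all have the same numerical class $\widetilde R$ in $D$, with $N\cdot\widetilde R=1$ and $\omega\cdot\widetilde R=0$. The rational curves of this class form a projective family. For $x\in D$, let $G_x$ be the closed set of points joined to $x$ by a chain of at most $8b$ of them. By Proposition \ref{chain}, $G_x$ maps onto $Z$.

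Every curve in $G_x$ is numerically proportional to $\widetilde R$. This is the standard induction on the length of the chain, using that curve classes on a ruled surface are spanned by one section and the components of the fibers \cite[IV.3.13]{Ko}. Part (1) follows. Moreover $G_x$ contains no fiber of $\pi$, so it is finite over $Z$.

The same applies to chains of any fixed length. So only countably many points of a fiber are joined to a given point by a chain. As $k$ is uncountable, we can find three pairwise disjoint sets $G_x$. Let $Z'$ be the normalization of a dominant component of their fiber product over $Z$. Then $h^*D$ has three disjoint sections, so it is trivial, and $h^*N$ has the stated form. By the Enriques--Severi--Zariski lemma, \eqref{van} holds for $j\gg0$. Composing $h$ with a power of Frobenius replaces $L$ by $L^{p^\nu}$, which gives (2).

If $a$ is even, $\lambda$ is the class of a line bundle. If $a$ is odd, the bundle $V=\pi_*(N\otimes\omega^{(a-1)/2})$ satisfies $h^*V\simeq L^{\oplus2}$. So $2\lambda$ and $\lambda^2$ are numerically the Chern classes of $V$. In both cases $2\lambda^{\dim Y}\cdot Y$ is a positive integer.
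\end{proof}

\section{Flows}\label{flows}

We now linearize the correspondence over $Z'$ and prove Theorem \ref{ext}. Fix $h:Z'\to Z$ and $L$ as in Corollary \ref{finitecover}.

\subsection{Linearization}
Let $Q$ be any composite of copies of $P$ and of its transpose. It is smooth, and has two smooth maps to $Z$ with irreducible fibers, again denoted by $r_1,r_2$. These agree on a subvariety $W_Q\simeq D^c$, whose normal bundle is the direct sum of the normal bundles of the factors. The sequence \eqref{tangent} and the equality \eqref{inv} hold for $Q$.

A point $x\in(\PP^1)^c$ gives a map $\sigma_x:Z'\to W_Q$ over $Z$. The bundle $\sigma_x^*T_{W_Q/Z}$ is trivial, and by Proposition \ref{P},
$$\sigma_x^*N_{W_Q/Q}=L\otimes U_x$$
for a vector space $U_x$. For a vector space $U$, let $\pr:\widehat{\mathbb V}(U)\to Z'$ be the completion of the total space of $L\otimes U$ along its zero section. Its structure sheaf is $\prod_{j\geq0}L^{-j}\otimes\Sym^jU^\vee$.

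\begin{lem}\label{linear}
For each linear map $U\to U_x$ there is a unique morphism $\gamma:\widehat{\mathbb V}(U)\to Q$ which extends $\sigma_x$, satisfies $r_1\gamma=h\circ\pr$, and induces the given map $L\otimes U\to L\otimes U_x$ on normal bundles. For every line bundle $A$ on $Z$, the identity of $h^*A$ extends to an isomorphism $(r_2\gamma)^*A\simeq\pr^*h^*A$.
\end{lem}

\begin{proof}
To first order, $\gamma$ is a lift of the given map through the sequence \eqref{tangent}. It exists and is unique because $H^1(L^{-1})=H^0(L^{-1})=0$. At order $j\geq2$, existence and uniqueness are governed by $H^1$ and $H^0$ of $\sigma_x^*\TT\otimes L^{-j}$. This bundle is an extension of copies of $L^{1-j}$ by copies of $L^{-j}$, so both groups vanish by \eqref{van}. The obstructions to extending the isomorphism of line bundles lie in sums of copies of $H^1(L^{-j})$, $j\geq1$.
\end{proof}

When $U=k$ and $1\mapsto u$, we call $\psi=r_2\gamma$ the \emph{flow} of $(Q,x,u)$. It is \emph{trivial} if $\psi=h\circ\pr$. Its \emph{velocity} is its first-order term
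$$\xi(Q,x,u)=(dr_2-dr_1)(u)\in\Hom(L,h^*T_Z).$$
Velocities are linear in $u$, add under composition of correspondences, and change sign under transposition. When $U=U_x$ we call $\Psi=r_2\gamma$ the \emph{total flow}. By uniqueness, the flows are its restrictions to lines through the origin.

Let $A$ be very ample on $Z$. Then $A\equiv m\lambda$, where $m=A\cdot R$. For $s\in H^0(Z,A)$, Lemma \ref{linear} gives an expansion
\begin{equation}\label{poly}
\Psi^*s=\sum_{j=0}^m s_j,\qquad s_j\in H^0(Z',h^*A\otimes L^{-j})\otimes\Sym^jU_x^\vee .
\end{equation}
The sum stops at $m$ because the later line bundles are anti-ample. So for $z'\in Z'$, after choosing a basis of the fiber of $L$, we obtain a rational map $\Psi_{z'}:U_x\dashrightarrow Z$ given by polynomials of degree at most $m$. It sends $0$ to $h(z')$, and its image lies in $O(h(z'))$.

In the same way a flow gives maps $\varphi_{z'}:\PP^1\to Z$, of $\lambda$-degree at most $1$. By \eqref{rat}, each $\varphi_{z'}$ is either constant or the normalization of a line. In the second case the polynomials defining it have no common zero, and one of them has degree exactly $m$.

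\begin{lem}\label{endpoint}
For every non-trivial flow there is a point $v\in Z$ with $\varphi_{z'}(\infty)=v$ for all $z'$. The lines through $v$ cover $Z$, and $v$ lies in every non-empty invariant closed set. The velocity of the flow is non-zero.
\end{lem}

\begin{proof}
Some $\varphi_{z'}$ is non-constant, so some top coefficient $s_m$ is non-zero. The top coefficients are sections of the numerically trivial bundle $h^*A\otimes L^{-m}$. This bundle is therefore trivial, and the $s_m$ are constants. They are the coordinates of the required point $v$. Since $\varphi_{z'}$ joins $h(z')$ to $v$ inside $O(h(z'))$, the next two assertions follow.

By (B2), only finitely many lines join $v$ to any other point. So the lines through $v$ form a family of dimension at most $b-1$, and their singular points are not dense in $Z$. For general $z'$, the map $\varphi_{z'}$ is thus an immersion at $0$. Hence the velocity is non-zero.
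\end{proof}

\begin{lem}\label{velocity}
Two flows with the same velocity are equal.
\end{lem}

\begin{proof}
Let the flows be those of $(Q_i,x_i,u_i)$, $i=1,2$. Let $Q$ be the composite of $Q_1$ with the transpose of $Q_2$. Thus $Q$ is the fiber product over the two maps $r_2$, and its maps to $Z$ are the two maps $r_1$. Let $\gamma=(\gamma_1,\gamma_2)$ be the morphism attached by Lemma \ref{linear} to $(Q,(x_1,x_2),(u_1,u_2))$.

This flow has velocity zero, so it is trivial by Lemma \ref{endpoint}. That is, $r_1\gamma_2=h\circ\pr=r_1\gamma_1$. By uniqueness, $\gamma_i$ is the morphism attached to $(Q_i,x_i,u_i)$. Finally $r_2\gamma_1=r_2\gamma_2$, by the definition of $Q$.
\end{proof}

\begin{cor}\label{universal}
There is a total flow $\Psi$ such that $\Psi_{z'}:U_x\dashrightarrow O(h(z'))$ is dominant for every $z'\in Z'$. In particular, non-trivial flows exist.
\end{cor}

\begin{proof}
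The velocities of all flows span a finite-dimensional space. Composing finitely many correspondences, we find $(Q,x)$ for which $U_x$ maps onto this space. Let $\Psi$ be its total flow. By Lemma \ref{velocity}, every flow is a restriction of $\Psi$.

Put $z=h(z')$, and let $s$ be a section of a very ample line bundle which vanishes on the image of $\Psi_{z'}$. Then, over $z'$, the section $s$ vanishes along every flow, and hence along every total flow. Suppose that $r_2^*s$ is not identically zero on the smooth irreducible variety $(P^{\circ b})_z$. Its leading term along the fiber of $W_{P^{\circ b}}$ is then non-zero at some point $\sigma_y(z')$. The morphism $\gamma$ of the total flow of $(P^{\circ b},y)$ induces an isomorphism onto the normal space there, so it pulls $r_2^*s$ back to a non-zero series. This is a contradiction. Hence $s$ vanishes on $O(z)$. The last assertion follows from $\Fix\neq Z$.
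\end{proof}

\subsection{A very free line}
Fix $\Psi$ as in Corollary \ref{universal}. In the next two lemmas, $Y=O(z)$ is assumed to be smooth of dimension $g\geq1$, and $z'$ is a point over $z$. For general $u\in U_x$, we write $\varphi:\PP^1\to Y$ for the non-constant map $w\mapsto\Psi_{z'}(wu)$.

\begin{lem}\label{tangentample}
The bundle $\varphi^*T_Y$ is ample.
\end{lem}

\begin{proof}
We first show that $\Psi_{z'}:U_x\dashrightarrow Y$ is separable. Restricting to a general affine subspace of dimension $g$ gives a generically finite map $\PP^g\dashrightarrow Y$, of some degree $\delta$, defined by forms of degree $m$. By B\'ezout's theorem, $\delta\,A^g\cdot Y\leq m^g$, with equality only if the forms have no common zero \cite[\S4.4, \S12.3]{Fu}. Thus $\delta\,\lambda^g\cdot Y\leq1$, and $\delta\leq2$ by Corollary \ref{finitecover}(3).

Suppose that this map is inseparable. Then $\delta=p=2$ and $\lambda^g\cdot Y=\frac12$, so it is a finite morphism. Also $g\geq2$, by \eqref{rat}. It is a flat inseparable double cover, given locally by extracting a square root. So $\Omega^1_{\PP^g/Y}$ is a line bundle, and some twist $T_{\PP^g}(l)$ has a nowhere vanishing section. The existence of a section forces $l\geq-1$. But then $c_g(T_{\PP^g}(l))=\sum_{i=0}^g(l+1)^i$ is positive, a contradiction.

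The maps $w\mapsto\Psi_{z'}(wu)$ thus form a family of morphisms sending $0$ to $z$, whose evaluation at $w=1$ is generically smooth. So the sections of $\varphi^*T_Y$ vanishing at $0$ generate the fiber at $1$. Hence $\varphi^*T_Y$ is ample.
\end{proof}

\begin{lem}\label{normalample}
If $Y\neq Z$, the bundle $\varphi^*N_{Y/Z}$ is ample.
\end{lem}

\begin{proof}
Choose $A$ so that $H=H^0(Z,\mathscr I_Y\otimes A)$ generates $\mathscr I_Y\otimes A$. Let $y_1,\dots,y_{b-g}$ generate $\mathscr I_Y$ at $z$. Let $\psi$ be the flow of $u$, and trivialize $L$ near $z'$ and $A$ near $z$. By \eqref{inv}, the $r_1^*y_i$ and the $r_2^*y_i$ generate the same ideal. So for $s\in H$ we may write
$$\psi^*s=\sum_js_jw^j=\sum_iG_i\,y_i\quad\text{in }\OO_{Z',z'}[[w]],\qquad G_i=\sum_jG_{ij}w^j .$$
The equality \eqref{inv} also identifies $\varphi^*(N_{Y/Z}^\vee\otimes A)$, over $k[[w]]$, with $k[[w]]^{b-g}$. Under this identification the class of $s$ is the vector $(G_i(z',w))_i$.

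We have $s_j=0$ for $j>m$ by \eqref{poly}. We also have $s_m=0$, because the point $v$ of Lemma \ref{endpoint} lies in $Y$. Thus $\sum_iG_{ij}y_i=0$ for $j\geq m$. As $h$ is finite and surjective, the $y_i$ generate an ideal of height $b-g$ in $\OO_{Z',z'}$. So none of them is redundant, and therefore $G_{ij}(z')=0$ for $j\geq m$.

The $G_i(z',w)$ are thus polynomials of degree at most $m-1$. They define a map $H\otimes\OO_{\PP^1}\to\OO(m-1)^{\oplus b-g}$, which generically has the same kernel as the surjection $H\otimes\OO_{\PP^1}\to\varphi^*N_{Y/Z}^\vee(m)$. Hence $\varphi^*N^\vee_{Y/Z}$ embeds in $\OO(-1)^{\oplus b-g}$, which proves the lemma.
\end{proof}

\begin{prop}\label{veryfree}
There is a morphism $\varphi:\PP^1\to Z$ with $\varphi^*T_Z$ ample.
\end{prop}

\begin{proof}
By the last two lemmas, it suffices to find a smooth $O(z)$ of positive dimension. Let $v$ be the point attached to a non-trivial flow. The singular locus of $O(v)$ is invariant. If it were non-empty it would contain $v$, and hence all of $O(v)$. So $O(v)$ is smooth, and we are done unless $v\in\Fix$. In that case $\Fix=\{v\}$, by Lemma \ref{endpoint}.

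Suppose that every line through $v$ is singular at $v$. A section of $A^l$ with multiplicity greater than $lm/2$ at $v$ then vanishes on all of these lines, and hence on $Z$. Counting sections as $l\to\infty$ gives $\lambda^b\leq2^{-b}$. As $b\geq2$, this contradicts Corollary \ref{finitecover}(3).

So some line $B$ is smooth at $v$. It is invariant by Lemma \ref{isolated}. Its singular locus is invariant and does not contain $v$, so it is empty. Finally, $B=O(z)$ for any $z\in B\setminus\{v\}$.
\end{proof}

\subsection{Moving the vertex}
We need the following theorem of Biswas and dos Santos \cite{BdS}. On a smooth projective separably rationally connected variety over an algebraically closed field, a vector bundle whose pullback along every morphism from $\PP^1$ is trivial is itself trivial.

\begin{proof}[Proof of Theorem \ref{ext}]
By Proposition \ref{veryfree}, $Z$ is separably rationally connected \cite[IV.3.7]{Ko}. The bundle $\pi_*\omega^{-1}$ is trivial on a finite cover of $Z$, so its pullback along any map from $\PP^1$ is trivial. Hence it is trivial. Thus $D\subset Z\times\PP^2$ is a family of smooth conics. The space of smooth conics is affine, so the family is constant. We obtain $D\simeq Z\times\PP^1$ and $N\simeq L\boxtimes\OO(a)$, where $L$ is now an ample line bundle on $Z$.

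Very free curves cover a dense subset of $Z$, so $H^0(Z,\Omega^1_Z\otimes L^{-j})=0$ for $j\geq1$. The sheaf $F_*\OO_Z/\OO_Z$ embeds in $F_*\Omega^1_Z$, where $F$ is Frobenius. So the Frobenius maps $H^1(Z,L^{-j})\to H^1(Z,L^{-pj})$ are injective, and these groups vanish for all $j\geq1$. We may therefore take $Z'=Z$ throughout this section.

Let $S=\bigoplus_{m\geq0}H^0(Z,L^m)$, and let $\psi$ be a non-trivial flow. The isomorphism $\psi^*L\simeq\pr^*L$ gives a ring homomorphism
$$S\to S[w],\qquad s\mapsto\sum_{j=0}^m s_jw^j\quad(s\in S_m,\ s_j\in S_{m-j}),$$
with $s_0=s$. Give $w$ degree $1$. The $k[w]$-linear extension $S[w]\to S[w]$ is unipotent on each graded piece, so it is an automorphism. Setting $w=1$ gives an automorphism of $\Spec S$. It moves the vertex, because $s_m\neq0$ for some $s\in S_m$ with $m>0$.

Since $\Spec S$ is smooth away from its vertex, it is smooth everywhere. So $S$ is a polynomial ring on homogeneous generators, of degrees $d_0,\dots,d_b$. Then $L^b=1/(d_0\cdots d_b)$ is an integer, so all the $d_i$ equal $1$. Hence $Z\simeq\PP^b$.
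\end{proof}

\section{The classification}

It remains to treat threefolds and to assemble the results.

\subsection{Threefolds}
We use one consequence of the classification of Fano threefolds of index at least $2$ in positive characteristic (\cite{Me}; see also \cite[Theorems 2.18 and 2.23]{Ta}). If $X$ is a smooth projective threefold with $-K_X\sim2H$ and $H$ ample, then either $H^3\leq7$ or $X\simeq\PP^3$.

\begin{prop}\label{three}
Suppose that $d=b=1$ and that $\pi$ does not extend to $X$. Then one of cases (1)--(3) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Lemma \ref{formal} and relative duality, as in \cite{Li2}, there is a $j\geq1$ with
$$H^1(D,\pi^*T_Z\otimes N^{-j})=\Hom(\pi_*(N^j\otimes\omega),T_Z)\neq0 .$$
By Corollary \ref{direct}, $Z\simeq\PP^1$. So $D\simeq\mathbb F_e$, and \eqref{filt} and \eqref{rat} give
$$jn+e\leq2\leq ja .$$
As $D$ is toric, nef line bundles on $D$ have no higher cohomology, and $H^1(D,N^i)=0$ for all $i\in\mathbb Z$. It follows that $H^1(X,\OO_X)=0$ and that $\operatorname{Pic}X\to\operatorname{Pic}D$ is injective.

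Suppose that $e=0$. If the other ruling extends to $X$, Proposition \ref{scroll} gives case (3). If not, the same inequalities hold with $n$ and $a$ exchanged, for some other $j$. So $n=a\leq2$. If $a=1$, then $|D|$ maps $X$ finitely and birationally onto a normal quadric in $\PP^4$, and we are in case (2).

Suppose that $a=2$. Then $(e,n)$ is $(0,2)$ or $(1,1)$, and in both cases $N\simeq\omega_D^{-1}$. So $-K_X\sim2D$ and $D^3=8$, and we are in case (1).

The only remaining possibility is $e=n=1$ and $a\geq3$. Let $\beta:D\to\PP^2$ be the blow-down, $H=\beta^*\OO(1)$, and $F$ a fiber of $\pi$. Then $N=aH+F$. For $i\geq1$ put
$$M_i=K_D+iN=(ia-2)H+(i-1)F .$$
The bundle $M_i-H$ is nef, and multiplication $H^0(H)\otimes H^0(M_i-H)\to H^0(M_i)$ is surjective, as one checks on monomials. The Euler sequence and Serre duality give $H^1(D,\beta^*T_{\PP^2}\otimes N^{-i})=0$. By Lemma \ref{formal}, $H$ extends to a line bundle on $X$ with finite base locus. This extension is nef.

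On $X$ we have $H^2\cdot D=1$, $H\cdot D^2=a+1$ and $D^3=a^2+2a$. The Hodge inequality $(H^2\cdot D)^2\geq H^3\,(H\cdot D^2)$ forces $H^3=0$. So $G=D-aH$ satisfies $G^3=a^2-a>0$ and $G|_D=F$. But for $l\geq0$ and $i\geq1$,
$$H^0(D,lF-iN)=H^1(D,lF+iN)=0 .$$
The restriction sequences and Serre vanishing then give $h^0(X,lG)\leq l+1$ and $h^2(X,lG)=0$. Hence $\chi(X,lG)\leq l+1$, which contradicts $G^3>0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\pi$ extends to $X$, we are in case (4) by Proposition \ref{scroll}. Otherwise $d=1$, by Lemma \ref{formal}. If $b=1$, apply Proposition \ref{three}. If $b\geq2$, then $D\simeq\PP^1\times\PP^b$ by Theorem \ref{ext}. The first projection is a $\PP^b$-bundle with $b\geq2$, so it extends to $X$ by Lemma \ref{formal}. Proposition \ref{scroll}, applied to this projection, gives case (3).
\end{proof}

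As over $\mathbb C$ \cite{So}, case (4) bounds the dimension of the base.

\begin{cor}\label{bound}
In the situation of Theorem \ref{main}, if $b>d+1$, then $d=1$ and $D\simeq\PP^1\times\PP^b$.
\end{cor}

\begin{proof}
We must exclude case (4). There $X\setminus D$ is an $\mathbb A^{d+1}$-bundle over $Z$, so $H^{2b}(X\setminus D,\mathbb Q_\ell)\neq0$ for $\ell\neq p$. It is also affine of dimension $b+d+1$. Artin's vanishing theorem gives $b\leq d+1$.
\end{proof}

\end{document}
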